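\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\WF}{\mathrm{WF}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\theoremstyle{plain}
\newtheorem*{theox}{Main Theorem}

\title{Closed geodesics and spectral rigidity of odd-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Riemannian orbifold of odd dimension $m \geq 3$ which has the spectrum of the round sphere on functions, or on the forms of one given degree. We show that $X$ is the round sphere if it is Sasakian, and more generally if it has a Killing field of constant nonzero length. With no symmetry assumption, we show that $X$ is a manifold if $m \geq 5$.
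\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the oldest questions of spectral geometry asks whether the unit sphere $\Sp^m$ is determined by the eigenvalues of its Laplacian. Berger \cite{Ber68} answered it in the lowest dimensions, and Tanno \cite{Tan73} for $m \leq 6$. In higher dimensions, Tanno \cite{Tan80} treated metrics whose curvature is close to constant. The question can also be asked for the spectrum $\Spec^p$ of the Hodge Laplacian on $p$-forms. Patodi \cite{Pat70} showed that $\Spec^0$, $\Spec^1$ and $\Spec^2$ together characterize the sphere. For a single degree, the classical results again restrict the dimension, see \cite{Tan74} for $p=1$.

These results rest on the first three heat invariants. For functions, they determine
$$
\vol(X), \qquad \int_X \mathrm{scal}, \qquad \int_X \left( 2|\mathrm{Rm}|^2 - 2 |\mathrm{Ric}|^2 + 5\, \mathrm{scal}^2 \right).
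$$
The last integrand is an indefinite quadratic form in the curvature when $m \geq 7$, and this is where the method stops.

One can restrict the class of competitors. In odd dimensions, the natural class is that of Sasakian manifolds, which play the role of K\"ahler manifolds. Their heat invariants were studied by Yamaguchi and Ch\=uman \cite{YC79}, Shibuya \cite{Shi80} and Park \cite{Par12}. The resulting characterizations need a restriction on the dimension or on the degree, or an Einstein-type assumption. For the K\"ahler counterpart, we refer to \cite{Li18}.

One can also enlarge the class of competitors, and ask whether a singular orbifold can have the spectrum of a manifold. Heat invariants detect some types of singular strata, see \cite{DGGW08} for functions and \cite{GGK21} for forms. On the other hand, Gordon and Rossetti \cite{GR03} found singular orbifolds which have the spectrum of a manifold in the middle degree.

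We answer both questions for odd-dimensional spheres, the second one from dimension $5$ on.

\begin{theox}
Let $X$ be a compact connected Riemannian orbifold of dimension $m = 2n+1 \geq 3$, and let $0 \leq p \leq m$.\\
$(A)$ Assume that $X$ has a Killing field of constant nonzero length. If
$$
\Spec^p(X) = \Spec^p(\Sp^m/G)
$$
for a finite group $G \subseteq \mathrm{O}(m+1)$, then $X$ is isometric to $\Sp^m/\Gamma$ for a group $\Gamma \subseteq \mathrm{U}(n+1)$ with $|\Gamma| = |G|$. In particular, if $\Spec^p(X) = \Spec^p(\Sp^m)$, then $X$ is isometric to $\Sp^m$.\\
$(B)$ Assume that $m \geq 5$. If $\Spec^p(X) = \Spec^p(\Sp^m)$, then $X$ has no singular point, and it is homeomorphic to $\Sp^m$.
\end{theox}

\emph{Remarks on the theorem:}

The Reeb field of a Sasakian manifold, or of a $K$-contact manifold, is a Killing field of length one. Hence $(A)$ settles the question of Berger and Tanno in these classes, for every dimension and every degree. The assumption of $(A)$ is much weaker than being Sasakian. It holds for the connection metric on any principal circle bundle over any Riemannian manifold.

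Statement $(B)$ requires no symmetry, no curvature condition, and no assumption on the singular strata.

We do not prove that $X$ is round when it has no symmetry. Neither do we treat $(B)$ for $m = 3$ or for even $m$.

Statement $(A)$ follows from a geometric result, Theorem~\ref{uniformization}: \emph{if a compact simply connected manifold has a Killing field of constant nonzero length and a periodic geodesic flow, then it is a round sphere.}\\

\emph{Strategy of the proof:}

The volume is the only heat invariant that we use. The square roots of the eigenvalues of $X$ accumulate on the integers. By a principle due to Duistermaat and Guillemin \cite{DG75} and Helton \cite{Hel77}, this forces the geodesic flow to be periodic. Zelditch \cite{Zel96} approached the isospectral problem for spheres from this side. In odd dimensions, a theorem of Amann, Lange and Radeschi \cite{ALR21} then shows that $X$ is covered by a manifold. Periodicity is not enough to conclude, because spheres have many non-round metrics with periodic geodesic flow.

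For $(A)$, we compare the geodesic flow with the flow of the Killing field $\xi$. Their difference is a circle action on the unit tangent bundle. It fixes the vectors $\xi(x)$, and its weights there are given by the eigenvalues $\pm i \phi_1, \ldots, \pm i\phi_n$ of $\nabla \xi$. There are two points to prove.
\begin{itemize}
\item If the numbers $\phi_j$ are equal, then the metric is round.
\end{itemize}
In this case one element of the circle acts trivially, which makes all the geodesics from a point meet again at another point. We conclude with the solution of Blaschke's conjecture for spheres. This already covers $K$-contact manifolds and dimension $3$.
\begin{itemize}
\item The numbers $\phi_j$ are always equal.
\end{itemize}
By a theorem of Radeschi and Wilking \cite{RW17}, we can assume that all geodesics have least period $2\pi$. The flow of $\xi$ then contains a free involution, which gives $\phi_j \leq 1$. On the other hand, the product of the $\phi_j$ is a nonzero Chern number. Hence all these inequalities are equalities.

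For $(B)$, we look at the deck transformation induced by the geodesic flow at time $2\pi$. If it is trivial, the volume shows that the cover is trivial. Otherwise it is a free involution, and the metric is round.

The idea of combining a free involution with \cite{RW17} is due to Lin and Schmidt \cite{LS17}, who used it for real projective spaces.\\

\emph{Organisation of the paper:}

Section~2 collects the results that we need on periodic geodesic flows, and relates them to the spectrum. Section~3 deals with Killing fields of constant length. The Main Theorem is proved in Section~4. Section~5 gives a spectral characterization of the complex projective space, and examples which show the limits of our statements.

\section{Periodic geodesic flows}

\subsection{Generalities}

Manifolds and orbifolds are connected and smooth, and orbifolds are effective. Differential forms and vector fields on an orbifold are given by invariant objects in the charts. Spectra are counted with multiplicities. We write $\Sp^m(R)$ for the round sphere of radius $R$.

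We denote by $SX$ the unit tangent bundle of $X$, and by $\mathcal{G}_t$ the geodesic flow. It satisfies
\begin{equation}\label{reversal}
\mathcal{G}_t(-v) = -\mathcal{G}_{-t}(v).
\end{equation}

\begin{defi}
A compact Riemannian orbifold $X$ is \emph{Besse} if there exists $T>0$ such that $\mathcal{G}_T$ is the identity of the underlying space of $SX$. All its geodesics are then closed.
\end{defi}

We will use the following known results.

\begin{theo}\label{known}
Let $m \geq 3$ be odd.
\begin{itemize}
\item[$(a)$] The universal orbifold cover of a Besse orbifold of dimension $m$ is a manifold \cite{ALR21}.
\item[$(b)$] A simply connected Besse manifold has the integral cohomology ring of a compact symmetric space of rank one. This is the Bott--Samelson theorem, see \cite[Chap.~7]{Bes78}, and \cite{FLS15} for this form.
\item[$(c)$] If $m \geq 5$, all the geodesics of a Besse manifold homeomorphic to $\Sp^m$ have the same least period \cite{RW17}.
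\item[$(d)$] If $M$ is homeomorphic to $\Sp^m$ and all its geodesics have least period $\ell$, then $\vol(M) = (\ell/2\pi)^m \, \vol(\Sp^m)$ \cite{Yan80}.
\item[$(e)$] Let $M$ be a compact manifold of dimension $m$, and let $r>0$. If the cut locus of each point consists of one point, at distance $r$, then $M$ is isometric to $\Sp^m(r/\pi)$. This is due to Berger, Kazdan and Yang, see \cite[App.~D and E]{Bes78} and \cite{Yan80}.
\end{itemize}
\end{theo}

\begin{coro}\label{zoll}
Let $M$ be a simply connected Besse manifold of odd dimension $m \geq 5$. Then $M$ is homeomorphic to $\Sp^m$, its geodesics have the same least period $\ell$, and $\vol(M) = (\ell/2\pi)^m\,\vol(\Sp^m)$.
\end{coro}

\begin{proof}
Since $m$ is odd, $(b)$ shows that $M$ is an integral homology sphere. It is simply connected, so it is homeomorphic to $\Sp^m$ by Smale's theorem \cite{Sma61}. We then apply $(c)$ and $(d)$.
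\end{proof}

\begin{lemm}\label{cover}
Let $X$ be a compact orbifold of odd dimension $m \geq 3$ with $\mathcal{G}_T = \id$. Write $X = M/\Gamma$, where $M$ is the universal cover. Then $M$ is a compact manifold, and there exists $\gamma \in \Gamma$ such that
$$
\mathcal{G}_T = d\gamma \ \text{ on } SM, \qquad \gamma^2 = \id.
$$
In particular $\mathcal{G}_{2T} = \id$ on $SM$, and $\Gamma$ is finite.
\end{lemm}

\begin{proof}
By Theorem~\ref{known}$(a)$, $M$ is a complete Riemannian manifold, on which $\Gamma$ acts properly by isometries. The fixed set in $SM$ of a nontrivial isometry is the unit tangent bundle of its fixed set in $M$, so it has codimension at least $2$. Hence the open set $W \subseteq SM$ on which $\Gamma$ acts freely is dense and connected.

For $v \in W$, there is a unique $\gamma_v \in \Gamma$ such that $\mathcal{G}_T(v) = d\gamma_v(v)$. The map $v \mapsto \gamma_v$ is locally constant, hence equal to some $\gamma$. By density, $\mathcal{G}_T = d\gamma$ on $SM$. Since $d\gamma$ commutes with $v \mapsto -v$, equation \eqref{reversal} gives $\mathcal{G}_{-T} = d\gamma$ as well. Thus $\gamma^2 = \id$ and $\mathcal{G}_{2T} = \id$. In particular $M$ has diameter at most $T$, so it is compact.
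\end{proof}

\subsection{Refocusing and involutions}

The first lemma is our criterion of roundness.

\begin{lemm}\label{refocusing}
Let $M$ be a compact simply connected manifold of odd dimension $m \geq 3$. Assume that $\mathcal{G}_r = df$ for some $r>0$ and some isometry $f$. Assume also that along one unit speed geodesic, no time in $(0,r)$ is conjugate to $0$. Then $M$ is isometric to $\Sp^m(r/\pi)$.
\end{lemm}

\begin{proof}
All the geodesics from a point $x$ reach $f(x)$ at time $r$. Hence, for each $v \in SM$, the index form of the geodesic $t \mapsto \exp(tv)$ on $[0,r]$, with fixed ends, has nullity $m-1$. The index is lower semicontinuous in $v$, and the sum of the index and the nullity is upper semicontinuous. So the index is constant on the connected manifold $SM$. By assumption it is zero. It follows that $\exp_x$ is a local diffeomorphism on the open ball $B \subseteq T_xM$ of radius $r$, for every $x$.

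Let $\Sigma$ be the sphere obtained from $\overline{B}$ by collapsing its boundary to a point. The exponential map induces a continuous map $\Sigma \longrightarrow M$. For each unit vector $v \in T_xM$, we have
$$
\exp_x\big((r-t)v\big) = \exp_{f(x)}\big(-t\, df(v)\big).
$$
So this map is a local homeomorphism at the collapsed point too. As $\Sigma$ is compact and $M$ is simply connected, it is a homeomorphism. Hence $\exp_x$ is a diffeomorphism from $B$ onto $M \setminus \{f(x)\}$, and the cut locus of $x$ is the point $f(x)$, at distance $r$. We conclude with Theorem~\ref{known}$(e)$.
\end{proof}

The second lemma is classical.

\begin{lemm}\label{displacement}
Let $M$ be a compact manifold whose closed geodesics have length at least $\ell$. If $\iota$ is an isometric involution of $M$ without fixed point, then $d(x,\iota x) \geq \ell/2$ for all $x$.
\end{lemm}

\begin{proof}
Let $\delta>0$ be the minimum of $d(x, \iota x)$, attained at $x_0$. Let $c$ be a minimizing segment from $x_0$ to $\iota x_0$, and let $y$ be its midpoint. The second half of $c$, followed by the first half of $\iota \circ c$, is a path of length $\delta$ from $y$ to $\iota y$. It is therefore minimizing, so it has no corner at $\iota x_0$. Applying $\iota$, we see that the loop formed by $c$ and $\iota \circ c$ has no corner at $x_0$ either. It is a closed geodesic of length $2\delta$, hence $2 \delta \geq \ell$.
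\end{proof}

\subsection{Spectrum and periodicity}

Let $m = 2n+1 \geq 3$ and $0 \leq p \leq m$. We set
$$
Q = \{p-1,p\} \cap \{0, \ldots, 2n\}.
$$
By \cite{IT78}, the nonzero eigenvalues of the Hodge Laplacian on the $p$-forms of $\Sp^m$ are the numbers
\begin{equation}\label{eigenvalues}
N^2 - (q-n)^2, \qquad N \in \Z, \quad N \geq n+1, \quad q \in Q.
\end{equation}
Here $q = p$ corresponds to coexact forms, and $q = p-1$ to exact forms. The eigenforms of a finite quotient of $\Sp^m$ are the invariant eigenforms of $\Sp^m$. For each $q \in Q$, the corresponding space of exact or coexact forms on the quotient has infinite dimension, as one sees with forms supported in a small ball of the regular locus. So each $q \in Q$ occurs on the quotient with infinitely many values of $N$.

Recall also that $\Spec^p$ determines the dimension and the volume of a compact orbifold, through the leading term $\binom{m}{p} (4\pi t)^{-m/2}\, \vol(X)$ of the heat trace \cite{GGK21}.

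\begin{prop}\label{periodicity}
Let $X$ be a compact orbifold with $\Spec^p(X) = \Spec^p(\Sp^m/G)$, where $G$ is finite. Then $\mathcal{G}_{2\pi} = \id$ on $SX$.
\end{prop}

\begin{proof}
Let $\Delta$ be the Hodge Laplacian on the complex $p$-forms of $X$. By \eqref{eigenvalues}, its eigenvalues satisfy $\sqrt{\lambda} \in \Z + O(\lambda^{-1/2})$. Hence $\cos(2\pi\sqrt{\lambda}) - 1 = O(\lambda^{-1})$, and
\begin{equation}\label{smoothing}
\cos(2\pi\sqrt{\Delta}) - \id \ \text{ maps } L^2 \text{ into the Sobolev space } H^1.
\end{equation}

We identify vectors and covectors by the metric. Let $v$ be a unit vector at a regular point. There is a compactly supported distributional $p$-form on the regular locus whose wave front set is the ray $\R_{>0} v$, see \cite[Thm.~8.1.4]{Hor}. Applying to it a properly supported elliptic pseudodifferential operator of suitable order, we get a form
$$
u_0 \in L^2 \setminus H^1, \qquad \WF(u_0) = \R_{>0}v.
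$$
This form is microlocally smooth away from the ray of $v$, so it is not microlocally $H^1$ at $v$.

Set $u(t) = \cos(t\sqrt{\Delta})u_0$. In each chart, $u$ solves the equation $(\partial_t^2 + \Delta)u = 0$, whose principal symbol is scalar. By propagation of singularities \cite[Chap.~23]{Hor}, which is a local statement and can be read in the charts, the wave front set of $u$ in space-time is a union of null bicharacteristics. Since $u(0) = u_0$ and $\partial_t u(0) = 0$, they lie above $\WF(u_0)$ at time $0$. Therefore
$$
\WF(u(t)) \subseteq \R_{>0}\, \mathcal{G}_t(v) \cup \R_{>0}\, \mathcal{G}_{-t}(v).
$$
By \eqref{smoothing}, we have $v \in \WF(u(2\pi))$. So $v$ equals $\mathcal{G}_{2\pi}(v)$ or $\mathcal{G}_{-2\pi}(v)$, and in both cases $\mathcal{G}_{2\pi}(v) = v$. Such vectors $v$ are dense in $SX$, and the result follows.
\end{proof}

The next lemma recovers the curvature of a spherical quotient from one spectrum.

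\begin{lemm}\label{radius}
Let $\Gamma$ and $G$ be finite subgroups of $\mathrm{O}(m+1)$, and let $R>0$ be rational. If $\Spec^p(\Sp^m(R)/\Gamma) = \Spec^p(\Sp^m/G)$, then $R = 1$ and $|\Gamma| = |G|$.
\end{lemm}

\begin{proof}
Each nonzero common eigenvalue can be written in two ways:
$$
N^2 - (q-n)^2 = \left( \frac{N'}{R} \right)^2 - \frac{(q'-n)^2}{R^2}, \qquad q, q' \in Q.
$$
The difference $N - N'/R$ tends to $0$ when the eigenvalue tends to infinity. It belongs to a discrete subgroup of $\R$, because $R$ is rational. So it vanishes for large eigenvalues, and then $(q'-n)^2 = R^2 (q-n)^2$.

Every element of $Q$ occurs with arbitrarily large eigenvalues on both sides. Hence the finite set $S = \{ (q-n)^2 \mid q \in Q \}$ satisfies $S = R^2 S$. Its maximum is positive: either $Q$ has two elements, or $Q = \{0\}$, or $Q = \{2n\}$. Thus $R = 1$. The equality of the volumes gives $|\Gamma| = |G|$.
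\end{proof}

\section{Killing fields of constant length}

In this section, $M$ is a compact Riemannian manifold of dimension $m \geq 2$, and $\xi$ is a Killing field of length one. We denote by $\psi_t$ its flow, by $\eta$ the dual $1$-form, and we set $\Phi = \nabla \xi$.

The endomorphism $\Phi$ is skew-symmetric and invariant under $\psi_t$. For each vector $w$, we have
$$
\langle \Phi \xi, w \rangle = - \langle \nabla_w \xi, \xi \rangle = 0.
$$
Hence $\Phi \xi = 0$, the orbits of $\xi$ are geodesics, and $\Phi$ preserves $\xi^\perp$.

\subsection{Jacobi fields along the orbits}

Fix $x \in M$, and let $c(s) = \psi_s(x)$. We write a vector field along $c$ in the form
$$
Y(s) = d\psi_s\big(y(s)\big), \qquad y \colon \R \longrightarrow T_xM.
$$

\begin{lemm}\label{jacobi}
The field $Y$ is a Jacobi field if and only if $\ddot{y} + 2\Phi \dot{y} = 0$.
\end{lemm}

\begin{proof}
Let $w \in T_xM$. As the connection has no torsion, the covariant derivative of $s \mapsto d\psi_s(w)$ is $\Phi\, d\psi_s(w) = d\psi_s(\Phi w)$. Therefore
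$$
Y' = d\psi_s(\dot{y} + \Phi y), \qquad Y'' = d\psi_s(\ddot{y} + 2 \Phi \dot{y} + \Phi^2 y).
$$
When $y$ is constant, $Y$ comes from a variation through orbits of $\xi$, so it is a Jacobi field. This shows that $\mathrm{Rm}(\cdot,\xi)\xi = -\Phi^2$, and the Jacobi equation takes the stated form.
\end{proof}

The flows $\mathcal{G}_t$ and $d\psi_t$ commute on $SM$. So we get a flow by setting
$$
F_t = d\psi_{-t} \circ \mathcal{G}_t.
$$
It fixes each vector $\xi(x)$. The tangent space of $SM$ at $\xi(x)$ is the space of Jacobi fields along $c$ with $\langle Y', \dot{c} \rangle = 0$. By Lemma~\ref{jacobi}, it is identified with the space of maps $y$ such that
\begin{equation}\label{tangent}
\dot{y}(s) = e^{-2s\Phi} w \quad \text{ for some } w \in \xi(x)^\perp.
\end{equation}
The map $F_t$ sends a geodesic $\sigma$ to $\psi_{-t} \circ \sigma(t + \cdot)$. Hence its differential at $\xi(x)$ is the translation $y \mapsto y(t + \cdot)$.

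\begin{prop}\label{weights}
Assume that $\mathcal{G}_T = \id$ for some $T>0$. Then $m = 2n+1$ is odd, and the eigenvalues of $\Phi$ on $\xi^\perp$ are $\pm i \phi_1, \ldots, \pm i\phi_n$, for constants $0 < \phi_1 \leq \cdots \leq \phi_n$. Moreover:\\
$(i)$ along each orbit of $\xi$, the first conjugate time is $\pi/\phi_n$,\\
$(ii)$ if $\phi_1 = \phi_n$, then $\mathcal{G}_r = d\psi_r$ on $SM$ for $r = \pi/\phi_n$.
\end{prop}

\begin{proof}
The orbits of $\xi$ are geodesics, so $\psi_T = \id$ and $F_T = \id$. Hence every solution of \eqref{tangent} is $T$-periodic. A nonzero vector $w \in \xi^\perp \cap \ker \Phi$ would give the solution $y(s) = sw$. So $\Phi$ is invertible on $\xi^\perp$, and this space has even dimension. The solutions of \eqref{tangent} are then
$$
y(s) = a + e^{-2s\Phi} b, \qquad a \in T_xM, \quad b \in \xi(x)^\perp.
$$
Their periodicity means that $\phi_j \in \frac{\pi}{T}\Z$ for all $j$. Being continuous, the functions $\phi_j$ are constant on $M$.

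A nonzero solution vanishes at $0$ and at $s$ exactly when $a = -b$ and $e^{-2s\Phi}b = b$. This gives $(i)$.

Under the assumption of $(ii)$, all the solutions are $r$-periodic. So $F_r$ fixes $\xi(x)$, and its differential there is the identity. Since $F_T = \id$, the flow $F_t$ is an action of a circle, and it preserves some Riemannian metric on $SM$. An isometry of a connected manifold is determined by its value and its differential at one point. Hence $F_r = \id$.
\end{proof}

\subsection{Uniformization}

\begin{theo}\label{uniformization}
Let $M$ be a simply connected Besse manifold of dimension $m \geq 2$. If $M$ has a Killing field of constant nonzero length, then $m$ is odd and $M$ is a round sphere.
\end{theo}

\begin{proof}
We normalize the Killing field $\xi$ to have length one, and we use the notation of Proposition~\ref{weights}. In particular $m = 2n+1$. If $\phi_1 = \phi_n$, then $(i)$ and $(ii)$ allow us to apply Lemma~\ref{refocusing} with $r = \pi/\phi_n$ and $f = \psi_r$. It remains to prove that $\phi_1 = \phi_n$, and we can assume that $n \geq 2$.

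By Corollary~\ref{zoll}, we can rescale the metric, and $\xi$ accordingly, so that all geodesics have least period $2\pi$. Then
\begin{equation}\label{volume}
\vol(M) = \vol(\Sp^{2n+1}) = \frac{2\pi^{n+1}}{n!}.
\end{equation}
If $\psi_t(x) = x$, then $t$ is a period of the geodesic $s \mapsto \psi_s(x)$. So $\psi$ is a free action of $\R/2\pi\Z$.

The isometry $\psi_\pi$ is an involution without fixed point. By Lemma~\ref{displacement}, we have $d(x, \psi_\pi(x)) \geq \pi$ for all $x$. Hence the orbits of $\xi$ are minimizing on $[0,\pi]$, and they have no conjugate time in $(0,\pi)$. By Proposition~\ref{weights}$(i)$, we get
\begin{equation}\label{upper}
0 < \phi_j \leq 1 \quad \text{ for all } j.
\end{equation}

Now $M$ is a principal circle bundle over a compact manifold $B$ of dimension $2n$, and $\eta$ is a connection form. The form $d\eta/2\pi$ descends to $B$, where it represents the first Chern class $c_1$ of the bundle, up to sign. We have $d\eta(u,w) = 2\langle \Phi u, w \rangle$. So $d\eta$ is nondegenerate on $B$, which is therefore oriented, and
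$$
\left| \eta \wedge (d\eta)^n \right| = 2^n\, n!\; \phi_1 \cdots \phi_n \; d\vol.
$$
Integrating first along the fibers, we obtain
$$
2^n\, n!\; \phi_1 \cdots \phi_n \; \vol(M) = (2\pi)^{n+1} \left| \int_B c_1^n \right|.
$$
With \eqref{volume}, this reads
$$
\phi_1 \cdots \phi_n = \left| \int_B c_1^n \right|.
$$
The left-hand side is positive and the right-hand side is an integer. By \eqref{upper}, all the $\phi_j$ are equal to $1$.
\end{proof}

\begin{rema}
On a $K$-contact manifold, we have $\Phi^2 = -\id$ on $\xi^\perp$. In that case, and also when $m=3$, only the first paragraph of the proof is needed, and \cite{RW17} is not used. When $m \geq 5$, once the action is known to be free, one could also apply the theorem of Lin and Schmidt \cite{LS17} to $M/\langle \psi_\pi \rangle$.
\end{rema}

\section{Proof of the main Theorem}

In both statements, we have $\Spec^p(X) = \Spec^p(\Sp^m/G)$, where $G$ is trivial in $(B)$. By Proposition~\ref{periodicity} and Lemma~\ref{cover}, we can write $X = M/\Gamma$, where $M$ is a compact simply connected manifold and $\Gamma$ is a finite group of isometries. Moreover, there exists $\gamma \in \Gamma$ such that
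\begin{equation}\label{deck}
\mathcal{G}_{2\pi} = d\gamma \quad \text{ and } \quad \mathcal{G}_{4\pi} = \id \quad \text{ on } SM.
\end{equation}
If $M$ is a round sphere $\Sp^m(R)$, then $2/R$ is an integer by \eqref{deck}. Lemma~\ref{radius} thus gives the implication
\begin{equation}\label{implication}
M \text{ is a round sphere} \quad \Longrightarrow \quad M = \Sp^m \ \text{ and } \ |\Gamma| = |G|.
\end{equation}

\subsection{Proof of \texorpdfstring{$(A)$}{(A)}}

The Killing field lifts to a $\Gamma$-invariant Killing field $\xi$ on $M$, which we can take of length one. By Theorem~\ref{uniformization}, $M$ is a round sphere. By \eqref{implication}, we have $M = \Sp^m$ and $|\Gamma| = |G|$.

We can write $\xi(x) = Jx$ for a skew-symmetric endomorphism $J$ of $\R^{2n+2}$. Since $\xi$ has length one, $J$ is also orthogonal, so $J^2 = -\id$. The group $\Gamma$ commutes with $J$. Hence it lies in the unitary group of this complex structure. \qed

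\subsection{Proof of \texorpdfstring{$(B)$}{(B)}}

By Corollary~\ref{zoll}, $M$ is homeomorphic to $\Sp^m$, and its geodesics have the same least period $\ell$. We have to show that $\Gamma$ is trivial. We do it in two steps.\\

\noindent
\textbf{Step 1: $\gamma$ is the identity.}\\
Assume that $\gamma \neq \id$. By \eqref{deck}, $4\pi$ is a multiple of $\ell$ and $2\pi$ is not. Hence $2\pi \equiv \ell/2$ modulo $\ell$, and
$$
\mathcal{G}_{\ell/2} = d\gamma.
$$
We claim that $\gamma$ has no fixed point. Suppose that $\gamma(x) = x$. The involution $d_x\gamma$ has a unit eigenvector $v$, so $\mathcal{G}_{\ell/2}(v) = \pm v$. The sign $+$ is excluded, because $\ell$ is the least period. With the sign $-$, equation \eqref{reversal} would give
$$
\mathcal{G}_{\ell/4}(v) = \mathcal{G}_{-\ell/4}(-v) = - \mathcal{G}_{\ell/4}(v),
$$
which is impossible for a unit vector. This proves the claim.

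By Lemma~\ref{displacement}, we have $d(x,\gamma x) \geq \ell/2$ for all $x$. Every geodesic from $x$ reaches $\gamma x$ at time $\ell/2$. So it is minimizing up to this time and no further, and the cut locus of $x$ is the point $\gamma x$. By Theorem~\ref{known}$(e)$, $M$ is a round sphere. Then \eqref{implication} shows that $\Gamma$ is trivial, which contradicts $\gamma \neq \id$.\\

\noindent
\textbf{Step 2: $\Gamma$ is trivial.}\\
By Step 1, we have $\mathcal{G}_{2\pi} = \id$ on $SM$, so $\ell \leq 2\pi$. The spectrum determines the volume, and Corollary~\ref{zoll} gives
$$
\vol(\Sp^m) = \vol(X) = \frac{\vol(M)}{|\Gamma|} = \frac{1}{|\Gamma|} \left( \frac{\ell}{2\pi} \right)^m \vol(\Sp^m) \leq \frac{\vol(\Sp^m)}{|\Gamma|}.
$$
Hence $|\Gamma| = 1$ and $X = M$. \qed

\section{Examples}

\subsection{Magnetic Laplacians and the projective space}

Let $B$ be a compact Riemannian manifold, and let $L$ be a Hermitian line bundle on $B$ with a unitary connection. We denote by $\Spec(B,L^k)$ the spectrum of $\nabla^*\nabla$ on the sections of $L^k$. We endow $\PP^n$ with the Fubini--Study metric of holomorphic sectional curvature $4$, and $\mathcal{O}(1)$ with its standard connection. In the next statement, $B$ is not assumed to be complex, or even symplectic.

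\begin{coro}
Let $n \geq 1$. If $\Spec(B,L^k) = \Spec(\PP^n, \mathcal{O}(k))$ for all $k \geq 0$, then there is an isometry $B \simeq \PP^n$ which identifies $L$ and its connection with $\mathcal{O}(1)$.
\end{coro}

\begin{proof}
The case $k=0$ shows that $B$ has dimension $2n$. Let $X$ be the unit circle bundle of $L$. We endow it with the connection metric whose fibers have length $2\pi$. The generator of the circle action is a Killing field of length one. By Fourier decomposition along the fibers, and since $L^{-k}$ is the conjugate of $L^k$, we have
$$
\Spec^0(X) = \bigsqcup_{k \in \Z} \left( k^2 + \Spec(B,L^{|k|}) \right).
$$
For $(\PP^n, \mathcal{O}(1))$, this construction gives the unit sphere $\Sp^{2n+1}$. By the Main Theorem, $X$ is isometric to $\Sp^{2n+1}$. As in the proof of $(A)$, the circle action is $x \mapsto e^{tJ}x$ for an orthogonal complex structure $J$. So $X \longrightarrow B$ is the Hopf fibration, and the connection is given by the orthogonal complements of the fibers. Hence $(B,L) \simeq (\PP^n, \mathcal{O}(\pm 1))$, and complex conjugation exchanges the two signs.
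\end{proof}

\subsection{Limits of the statements}

\begin{exem}
The assumption on the length cannot be removed from Theorem~\ref{uniformization}. Let $h \colon [-1,1] \longrightarrow (-1,1)$ be a smooth odd function with $h(1) = 0$. The metric
$$
\big(1 + h(\cos t)\big)^2 dt^2 + \sin^2 t \; g_{\Sp^{m-1}}, \qquad 0 < t < \pi,
$$
extends smoothly to $\Sp^m$, and all its geodesics are closed of length $2\pi$ \cite[Chap.~4]{Bes78}. It is invariant under $\mathrm{O}(m)$, and it is round only if $h = 0$.
\end{exem}

\begin{exem}
In statement $(A)$, the group $\Gamma$ need not be conjugate to $G$. Indeed, lens spaces are Sasakian, and Ikeda \cite{Ike80} constructed lens spaces which have the same spectrum on functions and are not isometric.
\end{exem}

\begin{exem}
Statement $(B)$ does not extend to all spherical space forms of all dimensions. The real projective space of dimension $2k$ has the same spectrum on $k$-forms as the quotient of $\Sp^{2k}$ by a reflection, which is a singular orbifold \cite{GR03}.
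\end{exem}

\end{document}
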